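\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cs}{2^\omega}
\newcommand{\fs}{2^{<\omega}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\leML}{\leq_{\mathrm{ML}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Martin-L\"of reducibility via open covers}
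\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sets that are low for Martin-L\"of randomness, also known as the $K$-trivial sets, can be compared by looking at the random sequences that compute them. One says that $A$ is \emph{ML-reducible} to $B$ if every Martin-L\"of random sequence that computes $B$ also computes $A$. This definition quantifies over all sequences, and Greenberg, Miller, Nies and Turetsky asked whether the relation is nevertheless arithmetical. We show that it is, by expressing it as a covering property of c.e.\ open sets.

We also determine which $K$-trivial sets a random sequence can compute. A nonempty collection of $K$-trivial sets consists of exactly the $K$-trivial sets below some random sequence if and only if it is closed under join and closed downward under ML-reducibility. The same holds for collections of c.e.\ sets. It follows that every diamond class is the diamond class of a single sequence. For example, there is a random sequence that computes a c.e.\ set if and only if that set is strongly jump-traceable.

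Both results come from one lemma, a version of Ku\v{c}era's theorem on tails of random sequences that takes place inside a null set.
\end{abstract}

%---------------------------------------------------------
\section{Introduction}\label{sec:intro}
%---------------------------------------------------------

We begin with an outline of the paper. The rest of this section fixes notation and describes what is known about computing $K$-trivial sets from random sequences. Section~\ref{sec:systems} expresses the statement ``$Y$ computes $A$'', for random $Y$ and $K$-trivial $A$, through families of c.e.\ open sets that we call systems.

Section~\ref{sec:main} contains the main lemma. Ku\v{c}era~\cite{Kucera1985} showed that a $\Pi^0_1$ class of positive measure contains a tail of every random sequence. For a noncomputable $K$-trivial c.e.\ set $B$, we build a null $\Pi^0_2$ class whose random members compute $B$ and which has a similar property. If a $\Pi^0_1$ class meets each level of this null class in positive measure, then their intersection contains, up to a change of prefix, every random sequence that computes $B$ without computing all the $K$-trivial sets.

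The applications are in Section~\ref{sec:apps}. In Section~\ref{ssec:cover} we characterize ML-reducibility by open covers (Theorem~\ref{thm:cover}). In Section~\ref{ssec:arith} we deduce that it is arithmetical on the $K$-trivial sets, which answers a question from~\cite{GMNT}. In Section~\ref{ssec:ideals} we prove that every ideal of ML-degrees is the collection of $K$-trivial sets below a single random sequence (Theorem~\ref{thm:ideal}). Section~\ref{ssec:ce} turns this into a description of the c.e.\ sets below a random sequence.

\subsection{Basic notation}

Subsets of $\N$ are identified with elements of Cantor space $\cs$, which carries the uniform measure $\mu$. The cylinder of a string $\sigma$ is $[\sigma]$, and $X\uh n$ is the prefix of $X$ of length~$n$. Two sequences \emph{share a tail} if they have the form $\sigma T$ and $\tau T$, where $\sigma$ and $\tau$ may differ in length.

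A c.e.\ open set $\cU$ is the union of a computable increasing sequence of clopen sets $\cU[s]$. A $\Pi^0_1$ class $\cQ$ is the intersection of a computable decreasing sequence of clopen sets $\cQ[s]$, with $\cQ[0]=\cs$. We write $(W_j)$ and $(\Phi_e)$ for the usual lists of c.e.\ sets and Turing functionals. The output $\Phi^X_s$ of a functional after $s$ steps is a string of length at most $s$. It depends only on $X\uh s$ and is extended by $\Phi^X_{s+1}$. We put
\[
\Phi^{-1}[\sigma]=\{X \;:\; \Phi^X \text{ extends } \sigma\}.
\]

\subsection{Randomness and $K$-triviality}

Throughout, \emph{random} means Martin-L\"of random. We use the following standard facts, for which see~\cite{Nies2009}. A random sequence lies in only finitely many members of any \emph{Solovay test}, that is, of any sequence of uniformly c.e.\ open sets whose measures have a finite sum. Every random sequence belongs to a $\Pi^0_1$ class all of whose members are random, and if such a class meets an open set, then it does so in positive measure. Sequences that share a tail are Turing equivalent, and if one is random then so is the other. Chaitin's $\Omega$ is random and computes $\emptyset'$. The sequences that compute a given noncomputable set form a null class.

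Let $\K$ be prefix-free Kolmogorov complexity. A set $A$ is \emph{$K$-trivial} if $\K(A\uh n)\leq \K(n)+O(1)$.

\begin{fact}[see {\cite{Nies2005} and \cite[Chapter 5]{Nies2009}}]\label{fact:low}
The $K$-trivial sets are $\Delta^0_2$ and are closed under join. If $A$ is $K$-trivial, then every random sequence is random relative to~$A$.
\end{fact}

\subsection{Computing $K$-trivial sets: the state of the art}

Lowness for randomness has a description in terms of open covers. Kjos-Hanssen~\cite{KH2007} proved that $A$ is low for Martin-L\"of randomness exactly when each $A$-c.e.\ open set of measure less than $1$ lies inside a c.e.\ open set of measure less than~$1$. Bienvenu and Miller~\cite{BM} developed this into a general method. They showed that a whole range of lowness notions, each defined by a quantifier over all random sequences, are equivalent to covering properties. Their method also handles the weak reducibility $\leq_{LR}$.

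All the $K$-trivial sets have the same LR-degree, so a different tool is needed to tell them apart. The one that has emerged is to ask which random sequences compute them. Ku\v{c}era~\cite{Kucera1986} showed that every $\Delta^0_2$ random sequence computes a noncomputable c.e.\ set. The next two results explain why the $K$-trivial sets are the relevant ones here.

\begin{fact}[Hirschfeldt, Nies and Stephan~\cite{HNS}]\label{fact:HNS}
If a c.e.\ set is computable from a random sequence that does not compute $\emptyset'$, then it is $K$-trivial.
\end{fact}

\begin{fact}[\cite{BGKNT,DM}; see \cite{BDGKMNT}]\label{fact:covering}
There is a random sequence that computes every $K$-trivial set and does not compute $\emptyset'$.
\end{fact}

The second fact solved the covering problem. In the course of that work, Bienvenu, Greenberg, Ku\v{c}era, Nies and Turetsky~\cite{BGKNT} introduced the following reducibility.

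\begin{defn}
We write $A\leML B$ if every random sequence that computes $B$ also computes~$A$. An \emph{ML-ideal} is a nonempty collection $I$ of $K$-trivial sets that is closed under join and contains every $K$-trivial $A$ such that $A\leML B$ for some $B\in I$.
\end{defn}

Greenberg, Miller, Nies and Turetsky~\cite{GMNT} studied $\leML$ by means of cost functions. We use one of their results.

\begin{fact}[\cite{GMNT}]\label{fact:ce}
For every $K$-trivial set $A$ there is a $K$-trivial c.e.\ set $D$ such that $A\leq_T D$ and $D\leML A$.
\end{fact}

Two basic questions remained. The first concerns the relation itself. Its definition is $\Pi^1_1$, and it was asked in~\cite{GMNT} whether it is arithmetical on the $K$-trivial sets.

The second concerns the collections
\[
I(Y)=\{A \;:\; A \text{ is $K$-trivial and } A\leq_T Y\}
\]
for random $Y$. Each of these is an ML-ideal, and it has been determined in particular cases. It consists of the computable sets if $Y$ is weakly $2$-random. It consists of all the $K$-trivial sets if $Y$ is not Oberwolfach random~\cite{BGKNT}. It is described by a cost function if $Y$ is a fragment of $\Omega$ along an infinite computable set of positions~\cite{GMNT}; see also~\cite{GMN}. We will show that every ML-ideal occurs.

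The two questions share a difficulty. Suppose that for each $n$ some random sequence computes $B$ and avoids a set $A_n$, or avoids it only as far as one functional is concerned. We need a single sequence that does all of this at once. The usual way to combine such requirements is to take a subset of positive measure at each step. Here the whole construction has to stay inside the null class of sequences that compute $B$.

%---------------------------------------------------------
\section{Computing $K$-trivial sets via open sets}\label{sec:systems}
%---------------------------------------------------------

The sets $\Phi^{-1}[\sigma]$ are disjoint for incomparable strings $\sigma$. For our purposes it is enough that they overlap little on average.

\begin{defn}
A \emph{system} is a family $(\cU_\sigma)_{\sigma\in\fs}$ of uniformly c.e.\ open sets for which there is a constant $C$ such that $\sum_{\sigma\in S}\mu(\cU_\sigma)\leq C$ for every prefix-free set $S$.
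\end{defn}

Systems are close to the Solovay functionals used in~\cite{BGKNT}, and the next proposition is a standard argument in that setting.

\begin{prop}\label{prop:system}
Let $A$ be $K$-trivial and let $Y$ be random. The following are equivalent:\\
(i) $Y$ computes $A$.\\
(ii) There is a system $(\cU_\sigma)$ such that $Y\in\cU_{A\uh k}$ for all $k$.
\end{prop}

\begin{proof}
$(i)\Rightarrow(ii)$. If $\Phi^Y=A$, take $\cU_\sigma=\Phi^{-1}[\sigma]$.

$(ii)\Rightarrow(i)$. Let $\sigma_k$ be $A\uh k$ followed by the bit $1-A(k)$. These strings form a prefix-free set, so $(\cU_{\sigma_k})_{k\in\N}$ is a Solovay test relative to $A$. By Fact~\ref{fact:low}, $Y$ is random relative to $A$, so it lies in only finitely many of the $\cU_{\sigma_k}$. For large $k$, therefore, $A\uh(k+1)$ is the only one-bit extension $\tau$ of $A\uh k$ with $Y\in\cU_\tau$. Given $A\uh k$, the oracle $Y$ can find this extension by searching.
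\end{proof}

Some tests are covered by a system along every $K$-trivial set.

\begin{defn}
An \emph{additive test} is a sequence of open sets $\cE_k=\bigcup_{s>k}\cE_{k,s}$, where the $\cE_{k,s}$ are uniformly computable clopen sets, and $\mu(\cE_{k,s})\leq w_s$ for some computable sequence of rationals $w_s\geq 0$ with finite sum.
\end{defn}

These are a variant of the tests that define Oberwolfach randomness, and the last sentence of the next proposition is essentially a theorem of~\cite{BGKNT}. We give a direct proof because we also need the cover.

\begin{prop}\label{prop:additive}
Let $(\cE_k)$ be an additive test. For every $K$-trivial set $A$ there is a system $(\cU_\sigma)$ with $\cE_k\subseteq\cU_{A\uh k}$ for all $k$. In particular, a random member of $\bigcap_k\cE_k$ computes every $K$-trivial set.
\end{prop}

\begin{proof}
By the coding theorem, $w_s=O(2^{-\K(s)})$. Since $A$ is $K$-trivial, there is a rational $\varepsilon>0$ such that the c.e.\ set
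\[
T=\{\tau \;:\; 2^{-\K(\tau)}\geq\varepsilon\, w_{|\tau|}\}
\]
contains every prefix of $A$. Let $\cU_\sigma$ be the union of the sets $\cE_{|\sigma|,|\tau|}$ over all proper extensions $\tau\in T$ of $\sigma$. Then $\cE_k\subseteq\cU_{A\uh k}$, and
\[
\mu(\cU_\sigma)\leq\frac1\varepsilon\sum_{\tau\succ\sigma}2^{-\K(\tau)}.
\]
The sum of these bounds over a prefix-free set of strings $\sigma$ is at most $1/\varepsilon$. The last assertion now follows from Proposition~\ref{prop:system}.
\end{proof}

%---------------------------------------------------------
\section{The main lemma}\label{sec:main}
%---------------------------------------------------------

We will need to compute several c.e.\ sets at once, so we build a whole list of systems. For an index $i=\langle e,j\rangle$, write $B^i=W_j$ and $\Phi^i=\Phi_e$. Given open sets $\cG^i_\sigma$ and a nonempty finite set $F$ of indices, put
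\[
\cG(F,m)=\bigcap_{i\in F}\,\bigcap_{n\leq m}\cG^i_{B^i\uh n}
\qquad\text{and}\qquad
\cG(F)=\bigcap_m\cG(F,m).
\]
The sets $\cG(F,m)$ decrease with $m$, and each of them is c.e.\ open if the $\cG^i_\sigma$ are.

\begin{lem}\label{lem:main}
There are uniformly c.e.\ open sets $\cG^i_\sigma$, for $i\in\N$ and $\sigma\in\fs$, with the following properties.

\smallskip\noindent
(a) For each $i$, the family $(\cG^i_\sigma)_\sigma$ is a system, and $(\Phi^i)^{-1}[\sigma]\subseteq\cG^i_\sigma$ for all $\sigma$.

\smallskip\noindent
(b) Let $F$ be a finite set of indices such that $B^i$ is noncomputable for at least one $i\in F$. Let $\cQ$ be a $\Pi^0_1$ class with $\mu(\cQ\cap\cG(F,m))>0$ for all $m$. Let $Y$ be a random sequence that computes $B^i$ for every $i\in F$, but does not compute every $K$-trivial set. Then some member of $\cQ\cap\cG(F)$ shares a tail with $Y$.
\end{lem}

Here is the idea. Suppose that a functional $\Psi$ computes the sets $B^i$ from $Y$. We cut Cantor space into small pieces and place a scaled copy of each piece inside the current approximation of~$\cQ$. As $\Psi$ produces more correct output on a piece, we enumerate its copy into more of the sets $\cG^i_\sigma$. When a copy leaves $\cQ$, we make a new one.

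The lost copies have already been enumerated, and they threaten the measure bound in~(a). So whenever copies are lost, we charge an equal number of pieces, choosing those with the longest correct output. A piece that is charged may have to raise its \emph{floor}. A piece with floor $b$ enumerates nothing at the levels up to $b$, and must instead be copied into the part of $\cQ$ that is already in $\cG(F,b)$. The charges form an additive test, so the floor of $Y$ settles.

The room available at a given floor is positive, but it may be tiny and we do not know its size. We deal with this by letting a piece with a longer correct output take over the place of a piece with a shorter one. This costs no measure, and it eventually gives $Y$ a permanent place.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Fix an effective list, indexed by $a\geq1$, of all triples $(\cQ,F,\Psi)$ in which $\cQ$ is a $\Pi^0_1$ class, $F$ is a nonempty finite set of indices, and $\Psi$ is a Turing functional whose output is written in the alphabet $\{0,1\}^F$. If $\sigma$ is a string over this alphabet and $i\in F$, let $\sigma^i$ be the binary string formed by the $i$-th coordinates of $\sigma$.

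The $a$-th triple is handled by \emph{module $a$}, which enumerates an open set $\cH^a_\sigma$ for each nonempty string $\sigma$ over its alphabet. We define
\begin{equation}\label{eq:G}
\cG^i_\tau[s]=\{X:\ (\Phi^i)^X_s\text{ extends }\tau\}\ \cup\ \bigcup\big\{\cH^a_\sigma[s] \;:\; a\leq s,\ i\in F_a,\ \sigma^i=\tau\big\},
\end{equation}
where $F_a$ is the set of indices of module $a$. At stage $s$ a module only consults sets of the form $\cG^i_\tau[s-1]$, so this recursion is effective.

\medskip\noindent\textbf{The module.}
Fix $a$ and its triple $(\cQ,F,\Psi)$, and write $\cH_\sigma$ for $\cH^a_\sigma$. Let $B$ be the sequence over $\{0,1\}^F$ whose coordinates are the sets $B^i$, and let $B_s$ be its approximation at stage~$s$. Put $\cV_\sigma=\Psi^{-1}[\sigma]$. For $b\leq s$ let
\[
\cT_{b,s}=\cQ[s]\cap\bigcap_{i\in F}\,\bigcap_{n\leq b}\cG^i_{B^i_s\uh n}[s-1].
\]

Set $n_0=0$. For $s\geq1$, choose $n_s>n_{s-1}$ so large that $\cQ[s]$ and all the $\cT_{b,s}$ are unions of cylinders of length $n_s$. At stage $s$, a \emph{piece} is a string of length $n_s$ and a \emph{cell} is a string of length $n_s+a$. We identify both with their cylinders. The \emph{depth} of a piece $p$ is the length of the longest common prefix of $\Psi^p_s$ and $B_s$, so it is at most $s$.

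Each piece has a \emph{floor}, which is a number at most $s$, and it \emph{occupies} at most one cell. Different pieces with the same floor occupy different cells, but pieces with different floors may share a cell. The module also builds clopen sets $\cE_{k,s}$ for $k<s$, and we write $\cE_k[s]=\bigcup_{k<t\leq s}\cE_{k,t}$.

At stage $0$ the only piece has floor $0$ and no cell, and nothing is enumerated. At the start of stage $s\geq1$ we subdivide. If $p$ is a piece of stage $s-1$, then each new piece $p\rho$ inherits the floor of $p$, and if $p$ occupied the cell $z$ then $p\rho$ occupies $z\rho$. A cell \emph{dies} at stage $s$ if it is contained in $\cQ[s-1]\setminus\cQ[s]$. Let $d_s$ be the number of cells that die. The stage has four steps.

\begin{enumerate}
\item Order the pieces by decreasing depth, breaking ties lexicographically. For each $k<s$, let $\cE_{k,s}$ be the union of the first $d_s$ pieces that are not contained in $\cE_k[s-1]$, or of all such pieces if there are fewer.

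\item Every piece whose cell dies leaves that cell. Every piece that is contained in $\cE_b[s]$, where $b$ is its floor, leaves its cell if it has one, and its floor becomes $s$.

\item Do the following for each $b\leq s$. A cell is \emph{$b$-available} if it is contained in $\cT_{b,s}$. Its \emph{price} is the depth of the piece with floor $b$ that occupies it, or $-1$ if there is no such piece. Suppose that some piece with floor $b$ has no cell, has depth at least $b$, and has depth greater than the price of some $b$-available cell. Move the first such piece into a $b$-available cell of least price. If that cell had an occupant with floor $b$, the occupant is \emph{evicted} and now has no cell. Repeat for as long as possible. The process stops, because each move increases the sum of the prices.

\item For each piece that occupies a cell, and each $m$ that is greater than its floor and at most its depth, enumerate the cell into $\cH_{B_s\uh m}$.
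\end{enumerate}

Floors never decrease. At the end of stage $s$, every occupied cell is contained in $\cQ[s]$, and every piece with floor $b$ is disjoint from $\cE_b[s]$. For pieces that have just changed floor, this holds because $\cE_s[s]$ is empty.

\begin{claim}\label{cl:E}
The sets $\cE_k=\bigcup_s\cE_k[s]$ form an additive test, and $\cE_{k+1}[s]\subseteq\cE_k[s]$ for all $k$ and~$s$.
\end{claim}

We have
\begin{equation}\label{eq:ws}
\mu(\cE_{k,s})\leq d_s2^{-n_s}=2^a\mu\big(\cQ[s-1]\setminus\cQ[s]\big),
\end{equation}
and the right-hand side is a computable summable sequence. The inclusion is proved by induction on $s$. A piece of $\cE_{k+1,s}$ is among the first $d_s$ pieces outside $\cE_{k+1}[s-1]$. If it is also outside the larger set $\cE_k[s-1]$, then it is among the first $d_s$ pieces outside that set, so it belongs to $\cE_{k,s}$. This proves the claim.

\begin{claim}\label{cl:H}
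For every nonempty $\sigma$, we have $\mu(\cH_\sigma)\leq 3\cdot2^{-a}\mu(\cV_\sigma)$.
\end{claim}

Let $m=|\sigma|$, and let $J$ be the set of stages $s$ at which $\sigma$ is a prefix of $B_s$. Since the $B^i$ are c.e., $J$ is an interval. At a stage in $J$, a piece of depth at least $m$ is contained in $\cV_\sigma$, and its subpieces have depth at least $m$ at all later stages in $J$.

Say that a cell is \emph{held} at a stage $s\in J$ if, at the end of that stage, it has an occupant with floor less than $m$ and depth at least $m$. The set $\cH_\sigma$ is the union of all cells that are ever held. A cell has $2^{-a}$ times the measure of a piece, so the cells held at any one stage have total measure at most $2^{-a}\mu(\cV_\sigma)$.

Now suppose that $s-1$ and $s$ are both in $J$. Consider a cell of stage $s$ that lies within a cell held at stage $s-1$, but is not held at stage $s$. Call such a cell \emph{lost} at stage $s$. After the subdivision it has an occupant $p$ with floor $b<m$ and depth at least $m$; choose one. Distinct lost cells give distinct pieces $p$. Also $m\leq s-1$, since depths at stage $s-1$ are at most $s-1$.

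An eviction replaces an occupant by a deeper piece with the same floor. So if $p$ kept its cell in step~2, the cell would still be held at stage $s$. This leaves two cases.

\emph{The cell dies.} Suppose that this happens to $x$ of the cells lost at stage $s$, so that $x\leq d_s$. Each of their chosen occupants is disjoint from $\cE_b[s-1]$, where $b<m$ is its floor, and hence from $\cE_m[s-1]$ by Claim~\ref{cl:E}. So there are at least $x$ pieces of depth at least $m$ outside $\cE_m[s-1]$. Step~1 takes the deepest pieces first, so $\cE_{m,s}$ contains at least $x$ pieces inside $\cV_\sigma$. The $x$ cells therefore have total measure at most $2^{-a}\mu(\cE_{m,s}\cap\cV_\sigma)$. The sets $\cE_{m,s}$ are disjoint for different $s$. Hence all the cells lost in this way, over all stages, have total measure at most $2^{-a}\mu(\cV_\sigma)$.

\emph{The floor of $p$ changes.} The new floor is $s>m$, so no subpiece of $p$ ever again has floor less than $m$. The pieces $p$ that arise in this case, over all stages, are thus pairwise disjoint subsets of $\cV_\sigma$. The cells lost in this way also have total measure at most $2^{-a}\mu(\cV_\sigma)$.

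For $t\in J$, every point of $\cH_\sigma[t]$ lies in a cell that is held at stage $t$ or in a lost cell. Adding the three bounds proves the claim.

\medskip\noindent\textbf{Property (a).}
The inclusion $(\Phi^i)^{-1}[\sigma]\subseteq\cG^i_\sigma$ is part of~\eqref{eq:G}. Let $S\subseteq\fs$ be prefix-free. For each module $a$ with $i\in F_a$, the strings $\sigma$ with $\sigma^i\in S$ form a prefix-free set, so the corresponding sets $\cV_\sigma$ are disjoint. By Claim~\ref{cl:H},
\[
\sum_{\tau\in S}\mu(\cG^i_\tau)\leq 1+\sum_{a\geq1}3\cdot2^{-a}=4.
\]

\medskip\noindent\textbf{Property (b).}
Let $F$, $\cQ$ and $Y$ be as in the statement. Choose $\Psi$ with $\Psi^Y=B$, and consider the module $a$ for $(\cQ,F,\Psi)$. By \emph{the piece of $Y$} at stage $s$ we mean $Y\uh n_s$. Its depth tends to infinity.

\emph{The floor settles.} Since $Y$ is random and does not compute every $K$-trivial set, Proposition~\ref{prop:additive} and Claim~\ref{cl:E} give a $k$ such that $Y\notin\cE_b$ for all $b\geq k$. The floor of the piece of $Y$ increases each time it changes, and it cannot change once it is at least $k$. So it has a final value, which we call $b$.

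\emph{Evictions stop.} By hypothesis, there is a $t$ such that the clopen set
\[
\cC=\bigcap_{i\in F}\bigcap_{n\leq b}\cG^i_{B^i\uh n}[t]
\]
satisfies $\mu(\cQ\cap\cC)>0$. Since $B$ is not computable, $\mu(\cV_{B\uh m})$ tends to $0$. Fix $m\geq b$ with
\[
\mu(\cV_{B\uh m})<2^a\mu(\cQ\cap\cC).
\]
Choose $s_0>t$ such that, throughout every stage $s\geq s_0$, we have $B_s\uh m=B\uh m$ and the piece of $Y$ has floor $b$ and depth at least $m$.

At such a stage $\cT_{b,s}$ contains $\cQ\cap\cC$, so there are at least $2^{n_s+a}\mu(\cQ\cap\cC)$ cells that are $b$-available. There are at most $2^{n_s}\mu(\cV_{B\uh m})$ pieces of depth at least $m$, which is fewer. So at every moment of step~3, some $b$-available cell has price less than $m$. It follows that the piece of $Y$ is not evicted, and that it has a cell at the end of the stage.

\emph{Deaths stop.} Let $\cD_s$ be the union of the pieces that, at the start of stage $s$, have floor $b$ and occupy a cell that dies at stage $s$. Pieces with the same floor occupy different cells, so $\mu(\cD_s)\leq d_s2^{-n_s}$. By~\eqref{eq:ws}, $(\cD_s)$ is a Solovay test, and $Y$ lies in only finitely many $\cD_s$.

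\emph{The copy of $Y$.} We conclude that there is a last stage $u$ at which the piece of $Y$ moves into a cell $z$, and that afterwards this cell is only subdivided. Write $Y=pT$ with $|p|=n_u$, and put $Z=zT$. Then $Z$ shares a tail with $Y$, and at the end of each stage $s\geq u$ the piece of $Y$ occupies the cell $Z\uh(n_s+a)$. Occupied cells lie in $\cQ[s]$, so $Z\in\cQ$.

A piece that changes floor leaves its cell, so the floor was already $b$ when the last move was made. The depth was then at least $b$. Since $\Psi^Y=B$, this means that $B_u\uh b=B\uh b$. As $z$ was $b$-available, $Z\in\cG(F,b)$.

Finally, let $n>b$. At all large stages $s$, the piece of $Y$ has depth at least $n$ and $B_s\uh n=B\uh n$, so step~4 puts $Z$ into $\cH_{B\uh n}$. By~\eqref{eq:G}, $Z\in\cG^i_{B^i\uh n}$ for every $i\in F$. Therefore $Z\in\cG(F)$.
\end{proof}

%---------------------------------------------------------
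\section{Applications}\label{sec:apps}
%---------------------------------------------------------

For the rest of the paper, $\cG^i_\sigma$ are the sets given by Lemma~\ref{lem:main}. By part~(a) and Proposition~\ref{prop:system}, if $i\in F$ and $B^i$ is $K$-trivial, then every random member of $\cG(F)$ computes $B^i$.

\subsection{ML-reducibility and open covers}\label{ssec:cover}

Fix an index $u$ such that $\Phi_u^{0^e1X}=\Phi_e^X$ for all $e$ and $X$. For a c.e.\ set $B=W_j$, put
\[
\cG^B_m=\cG(\{\langle u,j\rangle\},m).
\]
Since $\Omega$ computes $B$, some random sequence of the form $0^e1\Omega$ lies in every $\cG^B_m$. Call a $\Pi^0_1$ class $\cQ$ \emph{$B$-large} if $\mu(\cQ\cap\cG^B_m)>0$ for all $m$. A $\Pi^0_1$ class of random sequences is $B$-large as soon as it meets every $\cG^B_m$.

\begin{thm}\label{thm:cover}
Let $A$ and $B$ be $K$-trivial, with $B$ c.e.\ and noncomputable. The following are equivalent:\\
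(i) $A\leML B$.\\
(ii) Every random $Y\leq_T\emptyset'''$ that computes $B$ also computes $A$.\\
(iii) There are a $B$-large $\Pi^0_1$ class $\cQ$ and a system $(\cU_\sigma)$ such that
\[
(\forall k)(\exists m)\quad \cQ\cap\cG^B_m\subseteq\cU_{A\uh k}.
\]
\end{thm}

\begin{proof}
$(i)\Rightarrow(ii)$ is trivial.

$(iii)\Rightarrow(i)$. Let $Y$ be a random sequence that computes $B$. If $Y$ computes every $K$-trivial set, then it computes $A$. Otherwise, Lemma~\ref{lem:main} gives a $Z\in\cQ\cap\bigcap_m\cG^B_m$ that shares a tail with $Y$. By~$(iii)$, $Z\in\cU_{A\uh k}$ for all $k$. Since $Z$ is random, it computes $A$ by Proposition~\ref{prop:system}. Hence so does $Y$.

$(ii)\Rightarrow(iii)$. Assume that $(iii)$ fails, and let $\cQ$ be any $B$-large $\Pi^0_1$ class of random sequences. For every system $(\cU_\sigma)$ there is then a $k$ such that $\cQ\setminus\cU_{A\uh k}$ meets every $\cG^B_m$, and so is $B$-large. We draw two consequences.

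\begin{enumerate}
\item[(1)] For every $e$ there is a $k$ such that $\cQ\setminus\Phi_e^{-1}[A\uh k]$ is $B$-large.
\item[(2)] For every $n$ there is a string $\tau$ of length at least $n$ such that $[\tau]\subseteq\cG^B_n$ and $\cQ\cap[\tau]$ is $B$-large.
\end{enumerate}

The first is immediate. For the second, put $\cW=\cG^B_n$. The sets $\cW\setminus\cW[k]$ form an additive test, with $\cE_{k,s}=\cW[s]\setminus\cW[s-1]$. By Proposition~\ref{prop:additive}, there is a system with $\cW\setminus\cW[k]\subseteq\cU_{A\uh k}$ for all $k$. Choose $k$ such that $\cQ\setminus\cU_{A\uh k}$ is $B$-large. Since $\cG^B_m\subseteq\cW$ for $m\geq n$, the class $\cQ\cap\cW[k]$ meets every $\cG^B_m$. Write $\cW[k]$ as a finite union of cylinders $[\tau]$ with $|\tau|\geq n$. The sets $\cG^B_m$ decrease, so for one of these cylinders $\cQ\cap[\tau]$ meets them all. This proves~(2).

Let $\cQ_0$ be a $\Pi^0_1$ class of random sequences that meets $\bigcap_m\cG^B_m$. Given $\cQ_n$, apply (1) with $e=n$, and then apply (2) to the result. This gives a $B$-large class $\cQ_{n+1}\subseteq\cQ_n\cap[\tau_n]$. By compactness $\bigcap_n\cQ_n$ is nonempty, and its only member is $Y=\bigcup_n\tau_n$. This sequence is random. It lies in every $\cG^B_n$, so it computes $B$. By (1) it does not compute~$A$.

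It remains to bound the complexity of $Y$. The sets $A$ and $B$ are $\Delta^0_2$, so $\emptyset'$ computes indices for $\Phi_e^{-1}[A\uh k]$ and $\cG^B_m$. Given such an index, the statement $\mu(\cQ\cap\cG^B_m)>0$ reads
\[
(\exists t)(\exists q\in\mathbb{Q}^{>0})(\forall s)\quad\mu\big(\cQ[s]\cap\cG^B_m[t]\big)\geq q.
\]
So $B$-largeness is a $\Pi^0_3$ property of an index for $\cQ$. The searches in (1) and (2) can therefore be carried out with $\emptyset'''$. Thus $Y\leq_T\emptyset'''$, and $(ii)$ fails.
\end{proof}

\subsection{ML-reducibility is arithmetical}\label{ssec:arith}

\begin{cor}\label{cor:arith}
For $K$-trivial sets $A$ and $B$, we have $A\leML B$ if and only if every random $Y\leq_T\emptyset'''$ that computes $B$ also computes $A$. In particular, $\leML$ is an arithmetical relation on the $K$-trivial sets. On indices of $K$-trivial c.e.\ sets it is $\Sigma^0_5$.
\end{cor}

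\begin{proof}
Suppose that $A\not\leML B$. If $B$ is noncomputable, use Fact~\ref{fact:ce} to find a $K$-trivial c.e.\ set $D\geq_TB$ with $D\leML B$. Then $A\not\leML D$, and Theorem~\ref{thm:cover} gives a random $Y\leq_T\emptyset'''$ that computes $D$, and hence $B$, but not $A$. If $B$ is computable, then $A$ is a noncomputable $\Delta^0_2$ set. No $2$-random sequence computes such a set~\cite{Nies2009}, and there is a $2$-random $Y\leq_T\emptyset''$. This proves the equivalence. A quantifier over the sequences $Y\leq_T\emptyset'''$ is a quantifier over indices, so the relation is arithmetical.

For the last statement, note that $K$-triviality and computability are $\Sigma^0_3$ properties of c.e.\ sets. If $B$ is computable, then $A\leML B$ just says that $A$ is computable. Otherwise we use Theorem~\ref{thm:cover}$(iii)$. Being a system with a given constant is $\Pi^0_1$, and $B$-largeness is $\Pi^0_3$. By compactness, the inclusion $\cQ\cap\cG^B_m\subseteq\cU_{A\uh k}$ says that
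\[
(\forall t)(\exists s)\quad\cQ[s]\cap\cG^B_m[t]\subseteq\cU_{A\uh k}[s].
\]
This is $\Pi^0_2$, because the parameters $B\uh m$ and $A\uh k$ are $\Delta^0_2$. So $(iii)$ is $\Sigma^0_5$.
\end{proof}

\subsection{The $K$-trivial sets below a random sequence}\label{ssec:ideals}

\begin{thm}\label{thm:ideal}
Let $I$ be a collection of $K$-trivial sets. The following are equivalent:\\
(i) $I=I(Y)$ for some random $Y$.\\
(ii) $I$ is an ML-ideal.
\end{thm}

\begin{proof}
$(i)\Rightarrow(ii)$ follows from the definitions and Fact~\ref{fact:low}.

$(ii)\Rightarrow(i)$. If $I$ contains every $K$-trivial set, take $Y=\Omega$. If $I$ consists of the computable sets, then almost every $Y$ works, since there are only countably many $K$-trivial sets. So assume that $I$ contains a noncomputable set and omits a $K$-trivial set $A^*$. By Fact~\ref{fact:ce}, every member of $I$ is computable from a c.e.\ member of $I$. It is therefore enough to find a random $Y$ that computes all the c.e.\ members of $I$ and no $K$-trivial set outside~$I$.

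Since $I$ is an ML-ideal, we have the following.
\begin{itemize}
\item[$(*)$] Given finitely many members of $I$ and a $K$-trivial $A\notin I$, some random sequence computes those members and does not compute $A$.
\end{itemize}

A \emph{condition} is a pair $(\cQ,F)$ such that:
\begin{itemize}
\item $F$ is a finite set of indices $i$ with $B^i\in I$, and at least one of these $B^i$ is noncomputable;
\item $\cQ$ is a $\Pi^0_1$ class of random sequences that meets $\cG(F)$.
\end{itemize}
For a condition, $\mu(\cQ\cap\cG(F,m))>0$ for all $m$, so Lemma~\ref{lem:main}(b) applies. We say that $(\cQ',F')$ extends $(\cQ,F)$ if $\cQ'\subseteq\cQ$ and $F'\supseteq F$.

Conditions exist. Take a noncomputable $W_j\in I$ and an $e$ with $\Phi_e^\Omega=W_j$. Let $F=\{\langle e,j\rangle\}$, and let $\cQ$ be a $\Pi^0_1$ class of random sequences containing $\Omega$. Then $\Omega\in\cG(F)$ by Lemma~\ref{lem:main}(a). Every condition $(\cQ,F)$ can be extended in each of the following three ways.

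\emph{Entering a level.} Given $m$, choose $Z\in\cQ\cap\cG(F)$ and a prefix $\tau$ of $Z$ with $[\tau]\subseteq\cG(F,m)$. Then $(\cQ\cap[\tau],F)$ is a condition.

\emph{Avoiding a set.} Let $A\notin I$ be $K$-trivial and let $e\in\N$. By $(*)$, some random $X$ computes $B^i$ for all $i\in F$ and does not compute $A$. By Lemma~\ref{lem:main}, some $Z\in\cQ\cap\cG(F)$ shares a tail with $X$. Then $Z$ does not compute $A$, so $Z\notin\Phi_e^{-1}[A\uh k]$ for some $k$. Hence $(\cQ\setminus\Phi_e^{-1}[A\uh k],F)$ is a condition.

\emph{Adding a set.} Let $W_j\in I$. By $(*)$, some random $X$ computes $W_j$ and $B^i$ for all $i\in F$, and does not compute $A^*$. By Lemma~\ref{lem:main}, some $Z\in\cQ\cap\cG(F)$ shares a tail with $X$. Then $\Phi_e^Z=W_j$ for some $e$, and so $Z\in\cG(\{\langle e,j\rangle\})$ by Lemma~\ref{lem:main}(a). Hence $(\cQ,F\cup\{\langle e,j\rangle\})$ is a condition.

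Build a sequence of conditions $(\cQ_n,F_n)$, each extending the one before. Arrange that every c.e.\ member of $I$ is added, that every $K$-trivial $A\notin I$ is avoided for every $e$, and that $\cQ_{n+1}\subseteq\cG(F_n,n)$ for all $n$. There are only countably many tasks, so this is possible. By compactness there is a $Y\in\bigcap_n\cQ_n$.

The sequence $Y$ is random, and it computes no $K$-trivial set outside $I$. For all $n\leq m$ we have $Y\in\cG(F_m,m)\subseteq\cG(F_n,m)$. So $Y\in\cG(F_n)$ for every $n$, and $Y$ computes every c.e.\ member of $I$.
\end{proof}

One consequence is a compactness property of computation from random oracles.

\begin{cor}
Let $P$ and $R$ be collections of $K$-trivial sets. Suppose that every random sequence that computes all the members of $P$ computes at least one member of $R$. Then there are a finite $P_0\subseteq P$ and a single $A\in R$ such that every random sequence that computes all the members of $P_0$ computes $A$.
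\end{cor}

\begin{proof}
Let $I$ consist of the $K$-trivial sets that are ML-reducible to a finite join of members of $P$, where the empty join is computable. This is an ML-ideal, so $I=I(Y)$ for some random~$Y$. Then $Y$ computes all the members of $P$, and hence some $A\in R$. So $A\in I$.
\end{proof}

\subsection{C.e.\ sets and diamond classes}\label{ssec:ce}

\begin{thm}\label{thm:ce}
Let $J$ be a collection of c.e.\ sets. The following are equivalent:\\
(i) There is a random $Y$ such that $J$ is the collection of c.e.\ sets computable from $Y$.\\
(ii) $J$ is nonempty, closed under join, and closed downward under $\leML$ among the c.e.\ sets.
\end{thm}

\begin{proof}
$(i)\Rightarrow(ii)$ is clear.

$(ii)\Rightarrow(i)$. Suppose first that some $B\in J$ is not $K$-trivial. By Fact~\ref{fact:HNS}, every random sequence that computes $B$ computes $\emptyset'$. So $J$ contains all c.e.\ sets, and we take $Y=\Omega$.

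Otherwise, let $I$ be the ML-ideal of all $K$-trivial sets that are ML-reducible to a member of $J$. The c.e.\ members of $I$ are exactly the members of $J$. There is a random $Y\not\geq_T\emptyset'$ with $I(Y)=I$. Indeed, if $I$ contains every $K$-trivial set, this is Fact~\ref{fact:covering}. If it does not, then the sequence given by Theorem~\ref{thm:ideal} fails to compute some $\Delta^0_2$ set. By Fact~\ref{fact:HNS}, every c.e.\ set computable from $Y$ is $K$-trivial, and so belongs to $J$.
\end{proof}

The \emph{diamond class} $\cC^\diamond$ of a class $\cC\subseteq\cs$ consists of the c.e.\ sets that are computable from every random member of $\cC$; see~\cite[Section 8.5]{Nies2009}. Greenberg, Hirschfeldt and Nies~\cite{GHN} proved that the diamond class of the superlow sets is the class of strongly jump-traceable c.e.\ sets. Every diamond class satisfies condition~$(ii)$ of Theorem~\ref{thm:ce}, which gives our last result.

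\begin{cor}
For every class $\cC\subseteq\cs$ there is a random $Y$ with $\cC^\diamond=\{Y\}^\diamond$. In particular, there is a random sequence that computes a c.e.\ set if and only if that set is strongly jump-traceable.
\end{cor}

We do not know whether the bounds $\Sigma^0_5$ and $\emptyset'''$ in Corollary~\ref{cor:arith} are optimal. Nor do we know whether one can always take $\cQ=\cs$ in Theorem~\ref{thm:cover}$(iii)$.

\begin{thebibliography}{99}

\bibitem{BDGKMNT}
L.~Bienvenu, A.~R. Day, N.~Greenberg, A.~Ku\v{c}era, J.~S. Miller, A.~Nies, and D.~Turetsky.
Computing $K$-trivial sets by incomplete random sets.
\emph{Bulletin of Symbolic Logic} 20 (2014), 80--90.

\bibitem{BGKNT}
L.~Bienvenu, N.~Greenberg, A.~Ku\v{c}era, A.~Nies, and D.~Turetsky.
Coherent randomness tests and computing the $K$-trivial sets.
\emph{Journal of the European Mathematical Society} 18 (2016), 773--812.

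\bibitem{BM}
L.~Bienvenu and J.~S. Miller.
Randomness and lowness notions via open covers.
\emph{Annals of Pure and Applied Logic} 163 (2012), 506--518. arXiv:1303.4902.

\bibitem{DM}
A.~R. Day and J.~S. Miller.
Density, forcing, and the covering problem.
\emph{Mathematical Research Letters} 22 (2015), 719--727.

\bibitem{GHN}
N.~Greenberg, D.~R. Hirschfeldt, and A.~Nies.
Characterizing the strongly jump-traceable sets via randomness.
\emph{Advances in Mathematics} 231 (2012), 2252--2293.

\bibitem{GMN}
N.~Greenberg, J.~S. Miller, and A.~Nies.
Computing from projections of random points.
\emph{Journal of Mathematical Logic} 20 (2020).

\bibitem{GMNT}
N.~Greenberg, J.~S. Miller, A.~Nies, and D.~Turetsky.
Martin-L\"of reducibility and cost functions.
\emph{Israel Journal of Mathematics} 260 (2024).

\bibitem{HNS}
D.~R. Hirschfeldt, A.~Nies, and F.~Stephan.
Using random sets as oracles.
\emph{Journal of the London Mathematical Society} 75 (2007), 610--622.

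\bibitem{KH2007}
B.~Kjos-Hanssen.
Low for random reals and positive-measure domination.
\emph{Proceedings of the American Mathematical Society} 135 (2007), 3703--3709.

\bibitem{Kucera1985}
A.~Ku\v{c}era.
Measure, $\Pi^0_1$-classes and complete extensions of PA.
In \emph{Recursion Theory Week}, Lecture Notes in Mathematics 1141, Springer, 1985, 245--259.

\bibitem{Kucera1986}
A.~Ku\v{c}era.
An alternative, priority-free, solution to Post's problem.
In \emph{Mathematical Foundations of Computer Science 1986}, Lecture Notes in Computer Science 233, Springer, 1986, 493--500.

\bibitem{Nies2005}
A.~Nies.
Lowness properties and randomness.
\emph{Advances in Mathematics} 197 (2005), 274--305.

\bibitem{Nies2009}
A.~Nies.
\emph{Computability and Randomness}.
Oxford Logic Guides 51, Oxford University Press, 2009.

\end{thebibliography}

\end{document}
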